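# A short proof of the mirror P=W theorem for semi-stable degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a semi-stable degeneration of a Calabi–Yau manifold, S. Lee attaches a fibration over $\mathbb P^N$ by gluing hybrid Landau–Ginzburg models. He shows that mirror symmetry for the components matches the weight filtrations of the degeneration with the perverse filtrations of the fibration. We give a simpler proof. After collapsing the discriminant onto the coordinate hyperplanes, we obtain Steenbrink's complex from one explicit resolution of the constant sheaf on $\mathbb P^N$.

## 1. Introduction

Mirror symmetry pairs Calabi–Yau manifolds with each other, and it pairs quasi-Fano manifolds with Landau–Ginzburg (LG) models. The two correspondences meet when a Calabi–Yau manifold degenerates to a union of quasi-Fano manifolds.

### 1.1. The Doran–Harder–Thompson construction in higher rank

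For a degeneration with two components, Doran–Harder–Thompson [DHT] proposed to glue the two LG models into a fibration over $\mathbb P^1$. Lee [Lee] extended this to a semi-stable degeneration of an $n$-fold $X$ to a projective variety $X_c=\bigcup_{i=0}^N X_i$ whose dual complex is an $N$-simplex. Each component has a hybrid LG model with $N$ potentials, and these glue to a map $\pi:Y\to\mathbb P^N$. Let $\tilde Y$ be the preimage of the complement of a general hyperplane.

### 1.2. Mirror P=W conjecture

Following Harder–Katzarkov–Przyjalkowski [HKP], Doran–Thompson [DT] conjectured that the weight filtrations of a degeneration are mirror to the perverse filtrations of a fibration. Since $Y$ has no given complex structure, its perverse filtration $P_\bullet$ is defined by general flags.

**Theorem 1.1** (Lee; Theorem 5.1 below). *Suppose that the components and their hybrid LG models satisfy the cubical mirror relation (Hypothesis 3.2). Then for all $a$ and $l$,*
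$$\bigoplus_{p-q=a}\operatorname{Gr}_F^p\operatorname{Gr}^{W_{\lim}}_{p+q}H^{p+q+l}(X)\cong \operatorname{Gr}^P_{n+a}H^{n+a+l}(Y),\tag{1.1}$$
$$\bigoplus_{p-q=a}\operatorname{Gr}_F^p\operatorname{Gr}^{W}_{p+q}H^{p+q+l}(X_c)\cong \operatorname{Gr}^P_{n+a}H_c^{n+a+l}(\tilde Y).\tag{1.2}$$

The only earlier proof we know is that of [Lee]. It computes the $E_1$-page for a pair of flags, using open covers adapted inductively to both flags and two nested Mayer–Vietoris arguments. It also needs a duality theorem, obtained from the Hodge theory of compactified LG models.

### 1.3. The method

We collapse a neighborhood of each coordinate hyperplane, so that the direct image of $\mathbb C_Y$ becomes constructible for the torus orbits. Then (1.2) reduces to the acyclicity of a simplex. Likewise (1.1) reduces to the exactness of the Koszul complex and the polynomial Poincaré lemma. We compute no flag spectral sequence and use no compactification.

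Two further lemmas are supplements. Lemma 5.3 proves the degeneration that [Lee] quotes from the projective case. Lemma 6.1 shows that the normalization of Poincaré duality does not matter.

Several ideas come from earlier work.

- Cubes of vanishing cycles are due to Galligo–Granger–Maisonobe [GGM]. See [Gu] for toric varieties and for earlier work of Dupont.
- Polynomials in logarithms are the usual tool for unipotent nearby cycles [Be]. Related sheaves on toric varieties appear in [BL].
- Our resolution is modeled on Steenbrink's double complex [St], whose rows are used in a similar way in tropical homology [IKMZ].
- The half-spaces in Lemma 3.1 are Lee's.

## 2. Backgrounds

Cohomology has complex coefficients. The letters $I,J$ denote non-empty subsets of $\{0,\dots,N\}$, and $Ij$ means $I\cup\{j\}$ with $j\notin I$.

### 2.1. The weight filtrations

Let $V_I$ be vector spaces or sheaves, with maps $\gamma_j:V_{Ij}\to V_I$ and $\theta_j:V_I\to V_{Ij}$, and put $V_\emptyset=0$. Let $e_I$ be the standard basis of $\Lambda^\bullet\mathbb C^{N+1}$. Set $\gamma=\sum\gamma_j\,\partial/\partial e_j$ and $\theta=\sum\theta_j\,e_j\wedge$. Whenever the differentials square to zero, define
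$$C(V,\gamma)=\Big(\bigoplus_I V_Ie_I,\ \gamma\Big),\qquad S(V,\gamma,\theta)=\Big(\bigoplus_I V_Ie_I\otimes\mathbb C[\eta]/\eta^{|I|},\ \gamma+\eta\theta\Big),$$
where $\deg e_I=1-|I|$ and $\deg\eta=2$. Multiplying $\gamma$ or $\theta$ by a non-zero constant gives isomorphic complexes.

Put $X_I=\bigcap_{i\in I}X_i$ and $B_I^a=\bigoplus_{p-q=a}H^{p,q}(X_I)$, with Gysin maps $\iota_!$ and restrictions $\iota^*$. The weight spectral sequences of the degeneration and of $X_c$ degenerate at $E_2$ [St; PS, Chapters 5 and 11]. Take the parts with $p-q=a$, and for $X_c$ apply Poincaré duality on each $X_I$. This gives
$$\text{left side of (1.1)}\cong H^l\,S(B^a,\iota_!,\iota^*),\qquad \text{left side of (1.2)}\cong \big(H^{-l}\,C(B^{-a},\iota_!)\big)^*.\tag{2.1}$$

### 2.2. The perverse filtration

Let $f:Y\to\mathbb P^N$ be a continuous map from a compact manifold. Fix hyperplanes $H_1,\dots,H_N$ and $H'_1,\dots,H'_N$. Put $Z_r=f^{-1}(H_1\cap\dots\cap H_r)$, with $Z_r=Y$ for $r\le0$ and $Z_r=\emptyset$ for $r>N$, and define $Z'_r$ likewise. Put $U=\mathbb P^N\setminus H_1'$ and $\tilde Y=f^{-1}(U)$. The flag filtrations are
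$$P_bH^k(Y)=\sum_{r-s=k-b}\operatorname{Im}H^k_{Z_r}(Y,Z'_{s+1}),\qquad P_bH^k_c(\tilde Y)=\operatorname{Im}H^k_{c,\,Z_{k-b}\cap\tilde Y}(\tilde Y).$$

We use the following general results.

**(F1)** Suppose $Rf_*\mathbb C$ is constructible for an algebraic stratification, and the hyperplanes are general for that stratification. Then $P_b$ is the image of the cohomology of ${}^p\tau_{\le b}Rf_*\mathbb C$ [dCM, Theorems 4.1.2, 4.2.1 and §5.2].

**(F2)** The vanishing cycle functor ${}^p\phi$ preserves perversity. So does non-characteristic restriction to a complex submanifold of codimension $d$, shifted by $[-d]$. A perverse sheaf on a Stein manifold has no cohomology in positive degrees [KS, §10.3].

**(F3)** If a morphism $\omega:K\to K[2]$ induces isomorphisms $\omega^a:{}^p\mathcal H^{-a}K\to{}^p\mathcal H^aK$ for all $a\geq0$, then $K\cong\bigoplus{}^p\mathcal H^aK[-a]$ [De]. A Kähler class has this property for $K=Rh_*\mathbb C[n]$, where $h$ is a proper holomorphic map from a Kähler $n$-fold [Sa].

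## 3. Hybrid LG models

### 3.1. Mirror construction

A hybrid LG model [Lee, Definition 3.1] is in particular a proper holomorphic map $h:\hat Y\to\mathbb C^N$ from a Kähler $n$-fold with the following property. For some $R>0$ and each $j$, the real coordinate vector fields of $z_j$ lift to $\hat Y$ over $\{|z_j|>R\}$. Hence a covector $\sum\xi_jdz_j$ that annihilates the image of $dh$ at a point over $z$ satisfies
$$\max_j|z_j\xi_j|\le R\max_j|\xi_j|.\tag{3.1}$$
After Lemma 3.1 we use only this inequality, and not the lifts.

Let $O_J\subset\mathbb P^N$ be the torus orbit on which exactly the coordinates in $J$ are non-zero. Put
$$U_I=\bigcup_{J\supseteq I}O_J,\qquad D_I=\{[z]: z_i=1\ (i\in I),\ |z_j|\le1\ (j\notin I)\},\qquad D_I'=\bigcup_{j\notin I}D_{Ij}.$$

Lee's construction [Lee, §4.2] cuts the models $(\hat Y_i,\omega_i,h_i)$ down to the unit polydisc and glues the pieces $Y_i$ by diffeomorphisms of their faces. The result is a closed symplectic manifold $Y$ and a map $\pi:Y\to\mathbb P^N$ with $\pi^{-1}(D_i)=Y_i$ and $\pi|_{Y_i}=h_i$. From the symplectic structure we retain the orientation and a class $\omega\in H^2(Y)$ restricting to each $[\omega_i]$.

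We take the hyperplanes general for the orbit stratification. We also take all their intersections transverse to the sets $O_J\cap\{|z_i|=|z_k|\text{ for } i,k\in I\}$, for $I\subset J$. Almost every choice will do. As in [Lee, §5], the potentials are then rescaled before gluing, so that $R$ is as small as these hyperplanes require.

### 3.2. The cubical mirror relation

Put $Y_I=\pi^{-1}(D_I)$ and $Y_I'=\pi^{-1}(D_I')$, and define
$$A_I^a=H^{n+a+1-|I|}(Y_I,Y_I').$$
Let $\rho_j:A^a_{Ij}\to A_I^a$ be the coboundary maps, signed so that they commute. Lee uses instead the induced model $\hat Y_I\to\mathbb C^m$, where $m=N+1-|I|$, and the preimage $Y_{I,sm}$ of $\Lambda=\{\sum z_j=M\}$ for $M\gg0$.

**Lemma 3.1.** $H^*(\hat Y_I,Y_{I,sm})\cong H^*(Y_I,Y_I')$.

*Proof.* A linear homotopy from $z$ to $z'$ lifts to $\hat Y_I$ if it moves each $z_j$ only within $\{|z_j|\ge1\}$. For a set $E$ of coordinates, put $G_E=\{\operatorname{Re}z_j\ge1\text{ for }j\in E\}$.

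First take $z_j'=1$ for $j\in E$, and $z_j'=z_j/\max(1,|z_j|)$ otherwise. This retracts $G_E$ onto $D_{I\cup E}$.

Next let $E\ne\emptyset$. Replace $\operatorname{Re}z_j$ by $\min(1,\operatorname{Re}z_j)$ for $j\notin E$, and give the other coordinates the common value that makes $\sum z_j'=M$. This deforms $G_E$ into $G_E\cap\Lambda$ and preserves that subset.

By Mayer–Vietoris, both groups equal the cohomology of $\hat Y_I$ relative to the preimage of $\bigcup_jG_j$. ∎

Lee's maps $\rho^{Ij}_I$ are coboundaries defined through the same half-spaces, so they become the $\rho_j$.

Let $T_j$ be the monodromy of $A^a_{Ij}$ along $|z_j|=1$. Restricting to $|z_j|=1$ and integrating over the arc $z_j\neq1$ defines the *variation* $\operatorname{var}_j:A_I^a\to A^a_{Ij}$. We normalize it by $\operatorname{var}_j\rho_j=T_j-1$.

The map $\rho_j^\vee$ is the Poincaré dual of $\rho_j$. To describe it, split each unit circle into its right and left halves. This splits $\partial Y_I$ into two parts, and Lefschetz duality followed by a half-turn gives $A_I^a\cong(A_I^{-a})^*$. The transpose of a coboundary is a restriction, so $\rho_j^\vee$ is $\operatorname{var}_j$ up to sign and a power of $T_j$. In de Rham theory, which Lee uses, one normalizes by $\log T_j$ rather than $T_j-1$. The corresponding map is
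$$\operatorname{Var}_j=\frac{\log T_j}{T_j-1}\operatorname{var}_j .$$
To cover all such conventions we take $\rho_j^\vee=u(T_j)\operatorname{var}_j$. Here $u$ is any function that is holomorphic and non-vanishing near $1$ and near the eigenvalues of the $T_j$.

**Hypothesis 3.2.** *There are isomorphisms $B_I^a\cong A_I^a$ carrying $\iota_!$ to $\rho$ and $\iota^*$ to $\rho^\vee$.*

*Remark.* For fixed $i$, the sets $I\ni i$ give [Lee, Conjecture 3.6] for the component $X_i$. We understand that a stratum carries the same isomorphism in every diagram where it occurs. Lee's proof uses the assumption in this way when it identifies two entire $E_1$-pages.

## 4. Perverse sheaves on projective space

Let $\mathcal D$ be the bounded derived category of complexes on $\mathbb P^N$ that are constructible for the orbits. A full rotation of $z_j$ gives a natural automorphism $T_j$ of any complex whose cohomology sheaves are locally constant on the orbits. It respects tensor products and acts trivially on global cohomology. We call $F\in\mathcal D$ *unipotent* if all $T_j$ are unipotent on its stalk cohomology.

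For $F\in\mathcal D$ put
$$\Phi_I^a(F)=H^{a+1-|I|}(D_I,D_I';F),$$
with $\rho_j$ and $\operatorname{var}_j$ defined as above.

### 4.1. The real simplex

Let $\Sigma\subset\mathbb P^N$ be the simplex of points with non-negative real coordinates, and put $\Sigma_I=\Sigma\cap U_I$.

**Lemma 4.1.** *Let $F\in\mathcal D$.*

1. *$\Phi^a_I(F)\cong H_c^a(\Sigma_I,F)$ naturally, and $\rho_j$ becomes extension by zero.*
2. *$\Phi_I^a(F)\cong\Phi_I^0({}^p\mathcal H^aF)$ naturally.*
3. *If $F$ is perverse, then $H^l(U,F)\cong H^l\,C(\Phi^0(F),\rho)$.*

*Proof.* Let $b_J$ be the barycenter of the face $J$ of $\Sigma$. Suppose a set contracts to $b_J$, fixing $b_J$, by a homotopy under which no point leaves its orbit before the final time. Then its cohomology with coefficients in any object of $\mathcal D$ is the stalk at $b_J$. This applies to the linear contractions of $D_J$, $D_J\cap\Sigma$ and $\Sigma_J$.

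(1) The inclusions $D_J\supset D_J\cap\Sigma\subset\Sigma_J$ therefore identify the three diagrams of complexes indexed by $J$. By Mayer–Vietoris, $R\Gamma(D_I,D_I';F)[1-|I|]$ is the total complex of the terms $F_{b_J}[1-|J|]$ with $J\supseteq I$. This is also the Čech complex, for the cover $\{\Sigma_j\}$, of the extension by zero of $F|_{\Sigma_I}$. Both maps in question are the inclusion of the terms with $j\in J$.

(2) The slice $\{z_i=1,\ i\in I\}$ has codimension $|I|-1$ and is transverse to the orbits. On it, taking cohomology of the pair (disc, $1$) in the variable $z_j$ is the functor ${}^p\phi_{z_j}$. Now apply (F2).

(3) Since the torus is connected, $F$ is isomorphic to its translates. We may thus assume $U=\{\sum z_j=1\}$. Cover $U$ by the convex sets $\{\operatorname{Re}z_j>0\}$. The intersection indexed by $J$ contracts linearly to $b_J$ as above, and it meets $\Sigma$ in $\Sigma_J$. Hence $H^*(U,F)=H^*(\Sigma,F)$.

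The complex $C(\mathbb C_{\Sigma_I},\text{incl})$ resolves $\mathbb C_\Sigma$, because each stalk is the chain complex of a simplex. Tensor it with $F$. By (1) and (2), the term indexed by $I$ has cohomology $\Phi_I^0(F)$, in degree zero only. ∎

### 4.2. A resolution of the constant sheaf

**Proposition 4.2.** *If $P\in\mathcal D$ is perverse and unipotent, then*
$$H^l(\mathbb P^N,P)\cong H^l\,S(\Phi^0(P),\rho,\operatorname{Var}).$$

*Proof.* Put $t_j=-\arg(z_j)/2\pi$. Let $\mathcal L$ be the sheaf of functions whose germ at each point of $O_J$ is a polynomial in the $t_i-t_j$ with $i,j\in J$. Let $\mathcal L_I\subset\mathcal L$ be the extension by zero of $\mathcal L|_{U_I}$.

The vector fields $\partial_j=\partial/\partial t_j$ commute and have sum zero. Since $\partial_j$ kills the stalks along $z_j=0$, it maps $\mathcal L_I$ to $\mathcal L_{Ij}$. Consider
$$\mathcal S=S(\mathcal L_I,\text{incl},\partial).$$
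Its differential has square $\eta\sum\partial_j=0$.

*Step 1: $\mathcal S$ resolves $\mathbb C$.* At $z\in O_J$ we have
$$\mathcal S_z=\bigoplus_{m>k\ge0}\mathcal L_z\otimes\Lambda^m\mathbb C^J\,\eta^k.$$
Write $e_j=dt_j$. Then $\gamma$ is contraction with $(1,\dots,1)$ and $\theta$ is the de Rham differential. The Koszul complex $(\Lambda^\bullet\mathbb C^J,\gamma)$ is exact. So for fixed $k$ the $\gamma$-cohomology lies at $m=k+1$, and contraction identifies it with
$$\mathcal L_z\otimes\Lambda^k\langle dt_i-dt_j: i,j\in J\rangle .$$
The induced differential is $-\theta$. This is the polynomial de Rham complex of $\mathbb R^J/\mathbb R$, whose cohomology is the constants. For $k=0$ the identification is the globally defined sum map $\bigoplus\mathcal L_i\to\mathcal L$. Hence $\mathcal S\simeq\mathbb C$.

*Step 2: the terms.* Let $F\in\mathcal D$ be unipotent. Restriction of functions gives $\mathcal L\to\mathbb C_\Sigma$, and hence a map
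$$H^a(\mathbb P^N,F\otimes\mathcal L_I)\longrightarrow H^a_c(\Sigma_I,F)=\Phi_I^a(F).\tag{4.1}$$
We claim it is an isomorphism. By proper base change, this can be checked on the fibers of $\mathbb P^N\to\Sigma$, $[z_j]\mapsto[|z_j|]$, which are compact tori. There the cohomology sheaves of $F$ are iterated extensions of constant sheaves. So it suffices that the cohomology of $\mathcal L$ on such a torus is just the constants. By Künneth, this says that $f(t)\mapsto f(t+1)-f(t)$ is surjective on $\mathbb C[t]$ with kernel $\mathbb C$, which is true.

*Step 3: the maps.* Under (4.1) the inclusions induce $\rho_j$, by Lemma 4.1(1). We claim that $\partial_j$ induces $\operatorname{Var}_j$.

Rotation acts on $F\otimes\mathcal L_{Ij}$ by $T_j\otimes e^{-\partial_j}$, and it acts trivially on cohomology. Thus $\partial_j\rho_j=\log T_j$. So the natural map $\alpha=\partial_j-\operatorname{Var}_j:\Phi_I^a\to\Phi_{Ij}^a$ vanishes on the image of $\rho_j$.

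Choose $i\in I$. Let $L_r$ be the local system on $U_{Ij}$ of polynomials of degree at most $r$ in $t_j-t_i$. Let $F_r$ be the derived direct image of $F|_{U_{Ij}}\otimes L_r$ on $\mathbb P^N$, which is again unipotent. The map $F\to F_r$ has three properties.

- It is injective on $\Phi^a_{Ij}$, since $\Phi^a_{Ij}(F_r)=\Phi^a_{Ij}(F)\otimes\mathbb C[t]_{\le r}$.
- For large $r$, its image in this space lies in that of $T_j-1$. This follows from unipotence and the surjectivity in Step 2.
- The map $\operatorname{var}_j$ is bijective for $F_r$, since the punctured $z_j$-disc retracts to its boundary circle.

As $\operatorname{var}_j\rho_j=T_j-1$, every $x\in\Phi_I^a(F)$ lands in the image of $\rho_j$ for $F_r$. Hence $\alpha x=0$.

Finally $P\simeq P\otimes\mathcal S$. By (4.1) and Lemma 4.1(2), each $P\otimes\mathcal L_I$ has cohomology $\Phi_I^0(P)$, in degree zero only. The proposition follows. ∎

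## 5. Mirror P=W conjecture

**Theorem 5.1.** *Let $\pi:Y\to\mathbb P^N$ be as in Section 3.1. Under Hypothesis 3.2, the isomorphisms (1.1) and (1.2) hold for all $a$ and $l$.*

Choose a smooth non-decreasing function $\chi:[0,1]\to[0,1]$ that vanishes exactly on $[0,\frac12]$ and equals $1$ near $1$. Define
$$\kappa:\mathbb P^N\to\mathbb P^N,\qquad [z_j]\mapsto\big[\chi(|z_j|/\max_k|z_k|)\,z_j\big].$$
On each $D_i$ this map acts on the coordinates separately, collapsing the disc of radius $\frac12$. Put $K=R(\kappa\pi)_*\mathbb C[n]$ and $P^a={}^p\mathcal H^aK$.

**Lemma 5.2.** *We have $K\in\mathcal D$, and the flag filtrations of $\pi$ and $\kappa\pi$ are isomorphic.*

*Proof.* Take $R<\frac12$. By (3.1), any set of components of $h_i$ is a submersion wherever they all have modulus at least $\frac12$. Ehresmann's theorem for manifolds with corners then shows that $\kappa\pi$ is a fiber bundle over each $O_J\cap D_i$. These sets form a finite closed cover of $O_J$, so $K\in\mathcal D$.

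For $s\in[0,1]$, define $\kappa_s$ using $1-s+s\chi$ in place of $\chi$. Let $\Gamma$ be the intersection of a face of $D_i$ with some of the hyperplanes. It is transverse to the orbits. So a non-zero conormal vector $\zeta$ to $\Gamma$ at $w=\kappa_s(z)$ has $w_j\zeta_j\ne0$ for some $j$.

In each coordinate, $\kappa_s$ is a local diffeomorphism wherever its value is non-zero. Therefore $\xi=\kappa_s^*\zeta$ has $z_j\xi_j\ne0$. By compactness, $\xi$ violates (3.1) for all $s,z,\zeta$ once $R$ is small. Thus $\kappa_sh_i$ is transverse to every $\Gamma$ for all $s$.

We can therefore lift $\partial/\partial s$ to each $Y_i\times[0,1]$, tangent to the faces and to the preimages of the hyperplanes. Do this in order of increasing dimension of the faces, so that the lifts agree on common faces. The flow carries $\pi^{-1}(H)$ to $(\kappa\pi)^{-1}(H)$ for all our hyperplanes $H$ at once. ∎

The next lemma is the only place where the class $\omega$ is used. It can be skipped if one grants the degeneration of the flag spectral sequences, as [Lee] does.

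**Lemma 5.3.** $K\cong\bigoplus P^a[-a]$.

*Proof.* Work over the interior of $D_i$. By (F3), $Rh_{i*}\mathbb C[n]\cong\bigoplus Q^a[-a]$ with $Q^a$ perverse and $\omega^a:Q^{-a}\cong Q^a$. Each $R\kappa_*Q^a$ is a summand of $K[a]$, so it is constructible for the orbits.

The fiber of $\kappa$ over a point of $O_J$ is a closed polydisc in a slice of codimension $d=\dim O_J$. The slice is transverse to $h_i$, hence non-characteristic for $Q^a$. By (F2), the stalk of $R\kappa_*Q^a$ vanishes in degrees above $-d$. The same holds for its Verdier dual $R\kappa_*Q^{-a}$. So $R\kappa_*Q^a$ is perverse, and it equals $P^a$.

Thus $\omega^a:P^{-a}\to P^a$ is an isomorphism on the interiors of the $D_i$. These meet every orbit, so it is an isomorphism everywhere. Now apply (F3). ∎

*Proof of Theorem 5.1.* By Lemmas 5.2 and 5.3 and (F1), the right sides of (1.1) and (1.2) are $H^l(\mathbb P^N,P^a)$ and $H^l_c(U,P^a)$. Since $\kappa^{-1}(D_I)=D_I$, Lemma 4.1(2) gives
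$$A^a_I=\Phi_I^a(K)=\Phi^0_I(P^a),$$
compatibly with $\rho_j$, $\operatorname{var}_j$ and $T_j$.

We first prove (1.2). The manifold $Y$ is closed and oriented, so $K$ is self-dual and $P^a$ is dual to $P^{-a}$. By Lemma 4.1(3),
$$H_c^l(U,P^a)^*\cong H^{-l}(U,P^{-a})\cong H^{-l}\,C(A^{-a},\rho)\cong H^{-l}\,C(B^{-a},\iota_!).$$
Together with (2.1), this is (1.2).

For (1.1), note that $u(T_j)(T_j-1)=\rho_j^\vee\rho_j$ corresponds to $\iota^*\iota_!$. This is multiplication by $c_j=c_1(\mathcal O(X_j))$, which is nilpotent. So $T_j$ is unipotent on every $A^a_{Ij}$. The stalk $P^a_{b_J}=R\Gamma(D_J,P^a)$ is an iterated extension of shifts of the $A_{J'}^a$ with $J'\supseteq J$. Hence $P^a$ is unipotent, and Proposition 4.2 gives
$$H^l(\mathbb P^N,P^a)\cong H^l\,S(A^a,\rho,\operatorname{Var}).$$
In the logarithmic normalization $\rho^\vee=\operatorname{Var}$, this complex is $S(B^a,\iota_!,\iota^*)$, and (2.1) gives (1.1).

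For any other $u$, the condition $u(1)\ne0$ lets us write $T_j-1$ as a power series in $c_j$. Then $\operatorname{Var}_j$ corresponds to $v(c_j)\iota^*$ for a power series $v$ with $v(0)\neq0$. By Lemma 6.1 below, this factor does not change the cohomology. ∎

## 6. Normalization of Poincaré duality

Write $S=S(B^a,\iota_!,\iota^*)$ and $H=H^*(S)$. Multiplication by $\eta$ induces the logarithm of monodromy, up to a constant. The monodromy weight theorem and the Clemens–Schmid sequence [GN; PS, §11.3] state that $\eta^l:H^{-l}\to H^l$ is bijective for $l\ge0$, and that
$$H^*(\ker\eta|_S)\longrightarrow H\xrightarrow{\ \eta\ }H\longrightarrow H^*(S/\eta S)\tag{6.1}$$
is exact. The following argument is a variant of Deligne's Lefschetz criterion.

**Lemma 6.1.** *If $v(0)\ne0$ and $S'=S(B^a,\iota_!,v(c_j)\iota^*)$ is a complex, then $H^l(S')\cong H^l(S)$ for all $l$.*

*Proof.* We may assume $v(0)=1$. Give $H^b(X_I)e_I\eta^k$ its weight $b+2(|I|-1-k)$. The differential of $S$ preserves weight, and that of $S'$ differs from it by terms that raise weight. So there is a spectral sequence from $H$ to $H^*(S')$, compatible with $\eta$.

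On $S/\eta S$ the two differentials agree. On $\ker\eta$ they are conjugate, through multiplication by $\prod_{j\in I}v(c_j)$ on $B^a_I$. The spectral sequences of this quotient and this subcomplex therefore degenerate.

Let $\delta:H^l\to H^{l+1}$ be a differential of the spectral sequence, all earlier ones being zero. By (6.1), $\delta$ kills $\ker\eta|_H$ and takes values in $\eta H$. Take $x\in H^{-l}$ with $l\ge0$ and $\eta^{l+1}x=0$, and write $\delta x=\eta y$ with $y\in H^{-l-1}$. Then $\eta^{l+1}y=\delta(\eta^lx)=0$, so $y=0$. Such elements $x$ generate $H$ over $\mathbb C[\eta]$, hence $\delta=0$. ∎
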